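\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\vep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Cantor sets and arbitrary non-negative random matrices]{On the intersection of Cantor sets and products of arbitrary non-negative random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kenyon and Peres, the Hausdorff dimension of the intersection of two randomly translated Cantor sets is given by a Lyapunov exponent of non-negative $2\times2$ matrices. Alibabaei showed that such exponents can be computed within $\vep$ at a cost polynomial in $\log(1/\vep)$, under conditions that imply uniform hyperbolicity.

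We remove these conditions. For every finite family of non-negative rational matrices of fixed size $d\times d$, the exponent can be computed in time polynomial in $\log(1/\vep)$, the length of the input and the reciprocal of the smallest probability. This covers every base and every pair of digit sets. For $d=2$ we give an explicit scheme of nearly cubic cost, which is nearly quadratic for positive matrices. We also show that Alibabaei's conjecture on Kernel-expandability of digit sets of density greater than $r$ holds exactly when $r>2/3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

We are concerned with computing the growth rate of a random product of non-negative matrices, and with it the dimension of the intersection of two Cantor sets in random position. This subsection recalls earlier work, and the next one states our results.

Let $b\ge2$ and $I=\{0,\dots,b-1\}$. Let $A_i$ ($i\in I$) be non-negative $d\times d$ matrices, and let $(p_i)_{i\in I}$ be a probability vector with $p_{\min}=\min_ip_i>0$. For a word $w=w_1\cdots w_n$ put $A_w=A_{w_1}\cdots A_{w_n}$. We write $\norm{\cdot}$ for the sum of the entries of a non-negative vector or matrix, and $\one$ for the row or column of ones. If $\omega_1,\omega_2,\dots$ are independent with law $(p_i)$, then by \cite{FK,Ki} the top Lyapunov exponent $\lambda\in[-\infty,\infty)$ satisfies
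\begin{equation}\label{eq:lambda}
\lambda=\inf_n\frac1n\,\E\log\norm{A_{\omega_1\cdots\omega_n}}=\lim_{n\to\infty}\frac1n\log\norm{A_{\omega_1\cdots\omega_n}}\quad\text{almost surely}.
\end{equation}

For non-empty $D_1,D_2\subset I$ let $K_j=\{\sum_{n\ge1}d_nb^{-n}: d_n\in D_j\}\subset\mathbb R/\mathbb Z$. Hawkes \cite{Ha} found the dimension of $(K_1+t)\cap K_2$ for the middle-third set, and the general case is described as follows.

\begin{theorem}[{\cite[Theorem 1.2]{KP}}]\label{thm:KP}
Let $p_u=1/b$ and
\begin{equation}\label{eq:KP}
A_u(i,j)=\#\big((D_1+i+u)\cap(D_2+jb)\big)\qquad(u\in I,\ i,j\in\{0,1\}).
\end{equation}
For Lebesgue-almost every $t$, the Hausdorff dimension of $(K_1+t)\cap K_2$ is $\lambda/\log b$ if $\lambda>-\infty$, and $0$ otherwise.
\end{theorem}

The pair $(D_1,D_2)$ is called \textbf{degenerate} if some $A_u$ has rank one. Then $\lambda$ is a sum over all finite words \cite{KP,FV}, but summing it term by term costs in general a power of $1/\vep$ for accuracy $\vep$. For positive matrices, the determinant method of Pollicott \cite{Po} and Jurga--Morris \cite{JM} has subexponential cost in $\log(1/\vep)$.

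Alibabaei \cite{A1} reached a cost of $O(\log^3(1/\vep))$ arithmetic operations for $2\times2$ matrices satisfying his Neumann Admissibility Condition (NAC). His formula involves only the law of one digit, and we read it as a statement about independent digits. To describe his approach, let $d=2$, let $\Delta$ be the set of non-negative row vectors $v$ with $\norm v=1$, and put
\[
f_i(v)=\frac{vA_i}{\norm{vA_i}},\qquad g_i(v)=\log\norm{vA_i},\qquad Ph=\sum_{i\in I}p_i\,h\circ f_i
\]
wherever these are defined. We use two coordinates on $\Delta$: the number $x\in[-1,1]$ with $v=(\frac{1+x}2,\frac{1-x}2)$, and the slope $s=v_2/v_1\in[0,\infty]$.

\begin{definition}[\cite{A1}]
The pair $(D_1,D_2)$ is \textbf{Kernel-expandable} if there is a continuous $\phi:[-1,1]\to(-1,1)$ such that, for the data of Theorem \ref{thm:KP} and each $u\in I$, some bounded real sequence $(a_n)$ satisfies
\[
g_u=a_0+\sum_{n\ge1}a_n\big(\phi^n-P(\phi^n)\big).
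\]
\end{definition}

By a computer-assisted verification of NAC, it is shown in \cite{A1} that a pair is degenerate or Kernel-expandable when $b\ge7$ and each $D_j$ omits one digit. The following is proposed there.

\begin{conjecture}[\cite{A1}]\label{conj}
There is $r<1$ such that, for all large $b$, every pair with $\#D_1>rb$ and $\#D_2>rb$ is degenerate or Kernel-expandable.
\end{conjecture}

Two sequels widened the method. The paper \cite{A2} treats invertible $2\times2$ matrices that are simultaneously conjugate to positive ones, characterizes these among non-negative families, and gives applications to thick Cantor sets. The paper \cite{A3} obtains the cost $O(\log^3(1/\vep))$ for invertible $2\times2$ matrices that are projectively uniformly hyperbolic over a Markov shift. These hypotheses exclude, for example, any family containing $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ with independent letters.

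For non-negative matrices of any size, Protasov and Jungers \cite{PJ} gave upper and lower bounds that converge to $\lambda$, provided there are no zero rows or columns. They asked whether efficiently computable convergent bounds exist without this proviso \cite[Section IV]{PJ}.

\subsection{Main results with examples}

Our main theorem assumes no hyperbolicity, invertibility or irreducibility, and it allows zero rows and columns.

\begin{theorem}\label{thm:main}
Fix $d$. There is a deterministic algorithm which, given non-negative rational $d\times d$ matrices $A_0,\dots,A_{b-1}$, a positive rational probability vector $(p_i)$ and $n\in\mathbb N$, decides whether $\lambda=-\infty$, and otherwise returns a rational number within $2^{-n}$ of $\lambda$. The number of bit operations is polynomial in $n$, the length of the input and $1/p_{\min}$.
\end{theorem}

In particular, the question of Protasov and Jungers has an affirmative answer in each fixed dimension.

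\begin{corollary}\label{cor}
\textup{(1)} For all $b$, $D_1$ and $D_2$, the almost sure Hausdorff dimension of $(K_1+t)\cap K_2$ can be computed within $2^{-n}$ in time polynomial in $b$ and $n$.

\textup{(2)} Fix a stationary irreducible Markov chain $(X_k)$ on $I$ with rational transition probabilities, and non-negative rational matrices $A_i$. The Lyapunov exponent of $A_{X_1}A_{X_2}\cdots$, if finite, can be computed within $2^{-n}$ in time polynomial in $n$. The same holds for the entropy rate of $(\chi(X_k))_k$, for any function $\chi$ on $I$.
\end{corollary}

\begin{remark}
For integer matrices, $\lambda=-\infty$ exactly when some product vanishes. This is undecidable for $3\times3$ matrices with entries of both signs \cite{Pa}, and PSPACE-complete for $0$--$1$ matrices of unbounded size \cite{KRS}. So non-negativity cannot be dropped from Theorem \ref{thm:main}, and $d$ cannot be made part of the input unless $\mathrm P=\mathrm{PSPACE}$. We do not know whether $1/p_{\min}$ can be replaced by its logarithm.
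\end{remark}

The polynomial in Theorem \ref{thm:main} has large degree. For $d=2$ there is a cheaper and more explicit scheme. Suppose that no product vanishes. Let $X\subset[0,\infty]$ consist of $(0,\infty)$ and those of $0,\infty$ that occur as the slope of some $\one A_w$. In the slope coordinate each $f_i$ maps $X$ to itself, and $g=\sum_ip_ig_i$ is finite on $X$. For $h:X\to\mathbb R$ define $\Pi_qh$ as follows. On each interval $[2^k,2^{k+1})$, $k\in\mathbb Z$, it is the polynomial of degree less than $q$ interpolating $h$ at the $q$ Chebyshev nodes of that interval. At $0$ and $\infty$ it equals $h$. Put
\[
\lambda_{M,q}=\big((\Pi_qP)^M\,\Pi_qg\big)(1).
\]
This is the partial Neumann series $\sum_{n=0}^M(T^n\Pi_qg)(1)$ of the operator $Th=\Pi_qPh-h(1)$.

\begin{theorem}\label{thm:two}
Let $A_0,\dots,A_{b-1}$ be non-negative real $2\times2$ matrices, no product of which vanishes.

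\textup{(1)} If some product is positive or has rank one, there are $C>0$ and $\theta<1$ with
\begin{equation}\label{eq:error}
|\lambda-\lambda_{M,q}|\le C\theta^M+(M+1)(1+\log q)^M\,4^{1-q}\qquad(M,q\ge1).
\end{equation}
Accuracy $e^{-L}$ is reached with $O(L^3\log^3L)$ operations, and with $O(L^2\log^3L)$ operations if all $A_i$ are positive.

\textup{(2)} Otherwise there are two cases. If the $A_i$ are all upper triangular or all lower triangular, then $\lambda=\max_j\sum_ip_i\log A_i(j,j)$. If not, each $A_i$ is diagonal or antidiagonal, and $\lambda=\frac12\sum_ip_i\log|\det A_i|$.
\end{theorem}

Here the constants depend on the family, and an operation is an exact arithmetic operation, a comparison, or an evaluation of $\log$ or $\cos$. Families satisfying NAC are conjugate to positive ones (Remark \ref{rem:NAC}). For them Theorem \ref{thm:two} lowers the cubic cost of \cite{A1} to a nearly quadratic one.

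Our last result determines the exact range of Conjecture \ref{conj}.

\begin{theorem}\label{thm:conj}
\textup{(1)} If $D_1$ and $D_2$ each omit at most $m$ digits and $b\ge3m+2$, then $(D_1,D_2)$ is Kernel-expandable with $\phi(x)=\frac{2b-1}{2b+1}\,x$.

\textup{(2)} Let $m\ge2$ be even and $b=3m+1$. The sets
\[
D_1=\{0,2,4,\dots,3m\}\cup\{1,3,\dots,m-1\},\qquad D_2=3m-D_1
\]
omit $m$ digits each, and $(D_1,D_2)$ is neither degenerate nor Kernel-expandable.

Consequently, Conjecture \ref{conj} holds with a given $r<1$ if and only if $r>2/3$.
\end{theorem}

Part (1) uses the idea of \cite{A2} of conjugating to positive matrices. Thick digit sets are already treated there, and we claim no priority for the existence of some $r<1$. The point here is the optimal constant, together with the fact that (2) excludes every continuous $\phi$.

\begin{example}
For $m=2$ we have $b=7$, $D_1=\{0,1,2,4,6\}$ and $D_2=\{0,2,4,5,6\}$. The matrices $A_0,\dots,A_6$ are
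\[
\begin{pmatrix}4&0\\2&1\end{pmatrix},
\begin{pmatrix}2&1\\3&0\end{pmatrix},
\begin{pmatrix}3&0\\2&2\end{pmatrix},
\begin{pmatrix}2&2\\3&0\end{pmatrix},
\begin{pmatrix}3&0\\2&3\end{pmatrix},
\begin{pmatrix}2&3\\1&2\end{pmatrix},
\begin{pmatrix}1&2\\0&4\end{pmatrix}.
\]
All are invertible and $A_4$ is a Jordan block. So this pair is not degenerate, not uniformly hyperbolic and, by Theorem \ref{thm:conj}, not Kernel-expandable. Since $A_5$ is positive, Theorem \ref{thm:two} still gives the dimension within $e^{-L}$ in $O(L^3\log^3L)$ operations.
\end{example}

\section{Compression method}

We prove Theorem \ref{thm:main} by following the law of a product of exponentially many matrices. The law is squared repeatedly, and after each squaring it is replaced by one with polynomially many atoms.

\subsection{A Markov chain of supports}

The first lemma is well known; see \cite[Section IV]{PJ}.

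\begin{lemma}\label{lem:block}
If the $A_i$ are simultaneously block triangular, then $\lambda$ is the largest of the exponents of the diagonal blocks.
\end{lemma}

\begin{proof}
For block diagonal families this follows from the almost sure limit in \eqref{eq:lambda}. Deleting the off-diagonal blocks cannot increase $\lambda$. Conversely, a diagonal conjugation makes those blocks arbitrarily small without changing $\lambda$ or the diagonal blocks, and the infimum in \eqref{eq:lambda} is upper semicontinuous in the matrices.
\end{proof}

For $S\subset[d]=\{1,\dots,d\}$ let $\one_S$ be its indicator row vector, and let $S\cdot w$ be the support of $\one_SA_w$. We write $j\cdot w$ for $\{j\}\cdot w$. Then $S\cdot uv=(S\cdot u)\cdot v$ and $S\cdot w=\bigcup_{j\in S}j\cdot w$. Some product vanishes if and only if $[d]\cdot w=\varnothing$ for some $w$. This is decided by a search among $2^d$ sets, and in that case $\lambda=-\infty$.

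Clearing denominators shifts $\lambda$ by the logarithm of an integer of polynomial length. By Lemma \ref{lem:block} we may treat separately each strongly connected component of the graph of $\sum_iA_i$. So for the rest of the proof we assume:
\begin{equation}\label{eq:reduced}
\text{the entries are integers, the graph is strongly connected, and no $A_w$ is zero.}
\end{equation}

Call $w$ \textbf{synchronizing for $S$} if $j\cdot w\in\{\varnothing,S\cdot w\}$ for all $j\in S$. If $w$ is synchronizing for $S\cdot u$, then $uwv$ is synchronizing for $S$ for every $v$. Put $\ell_0=2^{d^2}$.

The next lemma uses the maximal-row argument from the theory of automata \cite{BPR}. For matrices without zero rows or columns, a related structure theorem is in \cite{PV}.

\begin{lemma}\label{lem:support}
Let $T$ have the largest cardinality among all sets $j\cdot w$, and let $\cF$ be the collection of all sets $T\cdot w$. Then $\varnothing\notin\cF$, and $\cF$ covers $[d]$. For each $S\in\cF$ there is a word $v$ with $S\cdot v=T$, and there is a synchronizing word for $S$ of length $\ell_0$.
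\end{lemma}

\begin{proof}
Write $T=j_0\cdot w_0$. From any non-empty set $R$ we can reach a set containing $j_0$, and then read $w_0$. This gives $v$ with $R\cdot v\supset T$. By maximality,
\begin{equation}\label{eq:return}
\text{every non-empty set $R=j\cdot w$ satisfies $R\cdot v=T$ for some $v$.}
\end{equation}
Choose a word $z$ for which $U=\{j:j\cdot z\ne\varnothing\}$ is as small as possible. It is non-empty by \eqref{eq:reduced}, and by minimality $j\cdot zw\ne\varnothing$ for all $j\in U$ and all $w$. Take $j\in U$ and $v$ with $j\cdot zv=T$. Then $T\cdot w=j\cdot zvw\neq\varnothing$ for all $w$. Strong connectivity shows that $\cF$ covers $[d]$, and \eqref{eq:return} applies to every member of $\cF$.

Let $S\in\cF$ and $S\cdot e=T$. Suppose that $j\cdot e\notin\{\varnothing,T\}$ for some $j\in S$, and choose $v$ with $j\cdot ev=T$. Then $T\cdot v=S\cdot ev$ contains $T$, so it equals $T$ by maximality. Replacing $e$ by $ev$ therefore preserves $S\cdot e=T$ and every relation $j'\cdot e=\varnothing$ or $j'\cdot e=T$, and it adds the relation $j\cdot e=T$. After at most $d$ steps, $e$ is synchronizing.

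This property depends only on the zero pattern of $A_e$. The patterns of products form a monoid with at most $\ell_0$ elements, so each is realized by a word of length less than $\ell_0$. Appending letters brings the length to $\ell_0$.
\end{proof}

Enumerating this monoid yields $T$ and $\cF$ in polynomial time. Put $\gamma=p_{\min}^{\ell_0}$. Cutting a random word into blocks of length $\ell_0$ gives
\begin{equation}\label{eq:sync}
\PP(\omega_1\cdots\omega_n\text{ is not synchronizing for }S)\le(1-\gamma)^{\lfloor n/\ell_0\rfloor}\qquad(S\in\cF).
\end{equation}
The Markov chain $S_k=S_{k-1}\cdot\omega_k$ on $\cF$ is irreducible. Let $\pi$ be its stationary law, and put
\begin{gather*}
a_n=\sum_{S\in\cF}\pi_S\,\E\log\norm{\one_SA_{\omega_1\cdots\omega_n}},\\
\Gamma=\max\big\{2,\,d^2,\,\max_i\norm{A_i}\big\},\qquad K=\ell_0\gamma^{-1}\lceil\log_2\Gamma\rceil .
\end{gather*}

\begin{lemma}\label{lem:bounds}
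For all $n\ge1$ we have $a_n-K\le n\lambda\le a_n$.
\end{lemma}

\begin{proof}
Let $S_0$ have law $\pi$, let $x=\one_{S_0}A_{\omega_1\cdots\omega_n}$, and let $x_*$ be the smallest non-zero entry of $x$. Then $x_*\one_{S_n}\le x\le\norm x\one_{S_n}$, and stationarity gives
\[
a_n+a_k-\E\log(\norm x/x_*)\le a_{n+k}\le a_n+a_k .
\]
Let $\tau$ be the least $r\in\{1,\dots,n\}$ such that $\omega_{n-r+1}\cdots\omega_n$ is synchronizing for $S_{n-r}$. Put $\tau=n$ if there is no such $r$.

We claim that $\norm x/x_*\le\Gamma^\tau$. If there is no such $r$, this follows from $x_*\ge1$. Otherwise write $x=yA_v$, where $v$ consists of the last $\tau$ letters, and let $\sigma$ be the sum of the $y_j$ with $j\cdot v\ne\varnothing$. Then $x_*\ge\sigma$ and $\norm x\le\sigma\Gamma^\tau$, as claimed.

By \eqref{eq:sync}, $\E\tau\le\ell_0/\gamma$, so $\E\log(\norm x/x_*)\le K$. By Fekete's lemma, $\lambda'=\lim a_n/n$ satisfies $a_n-K\le n\lambda'\le a_n$. Kingman's theorem, applied to the ergodic chain $(S_k,\omega_{k+1})$, shows that $\norm{\one_SA_{\omega_1\cdots\omega_n}}$ has almost sure growth rate $\lambda'$ for each $S\in\cF$. Since $\cF$ covers $[d]$, we get $\lambda'=\lambda$.
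\end{proof}

\subsection{Introducing the method}

For a matrix $M$ let $c(M)$ be the set of indices of its non-zero columns. A \textbf{law} is a family $\rho=(\rho_S)_{S\in\cF}$ of finitely supported probability measures on non-negative $d\times d$ matrices, such that every atom $M$ of $\rho_S$ has the following properties: its non-zero entries are at least $1$, its rows outside $S$ vanish, and $c(M)\in\cF$.

Let $(\rho*\rho')_S$ be the distribution of $MM'$, where $M$ is drawn from $\rho_S$ and then $M'$ from $\rho'_{c(M)}$. Since $c(MM')=c(M')$, this is an associative product on laws. Define
\[
\Phi_J(\rho)=\sum_{S\in\cF}\pi_S\int\log\norm M\,d(\rho^{*J})_S(M),
\]
so that $\Phi_{2J}(\rho)=\Phi_J(\rho*\rho)$. Let $\rho^{(0)}_S$ be the distribution of $\operatorname{diag}(\one_S)A_{\omega_1}$. Its $n$-th power is the distribution of $\operatorname{diag}(\one_S)A_{\omega_1\cdots\omega_n}$, and so $\Phi_n(\rho^{(0)})=a_n$.

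Reducing the support of a measure while keeping its local moments is known in cubature as recombination \cite{LL}. The next lemma shows that, for non-negative matrices, the resulting error is not amplified by the other factors of the product.

\begin{lemma}\label{lem:compress}
Let $q\ge2$. Let $\rho$ be a law such that, in each atom, the ratio of any two non-zero entries is at most $R$. There is a law $\rho'$ with the following properties.
\begin{enumerate}
\item Each $\rho'_S$ is supported on at most $(\log_2R+3)^{d^2}(q^{d^2}+1)$ atoms of $\rho_S$.
\item $\rho'_S$ and $\rho_S$ give the same probability to each zero pattern.
\item $|\Phi_J(\rho)-\Phi_J(\rho')|\le J2^{-q}$ for all $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write each non-zero entry of an atom as
\[
M(j,l)=\tfrac32\cdot2^{k_{jl}}(1+z_{jl}),\qquad k_{jl}=\lfloor\log_2M(j,l)\rfloor,\qquad|z_{jl}|\le\tfrac13 .
\]
Put $z_{jl}=0$ at the zero entries, and let $\kappa(M)=\max k_{jl}$. The \emph{type} of $M$ is its zero pattern together with the integers $\kappa(M)-k_{jl}$. There are at most $(\log_2R+3)^{d^2}$ types.

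For each $S$ and each type, we choose new non-negative weights on the atoms of that type. We require that the integrals of $\kappa$ and of all monomials in $(z_{jl})$ of degree less than $q$, including $1$, are unchanged. These are at most $q^{d^2}+1$ linear equations, and they have a non-negative solution. By Carath\'eodory's theorem they have one with at most $q^{d^2}+1$ non-zero weights. This defines $\rho'$ and gives (1) and (2).

Let $x\ge0$ be a row vector that is positive on $S$. For each $S'\in\cF$ let $y_{S'}\ge0$ be a column vector that does not vanish identically on $S'$. The type of $M$ determines $c(M)$, so on the atoms of $\rho_S$ of a given type,
\[
\log(xMy_{c(M)})=\kappa(M)\log2+C+\log\Big(1+\sum_{j,l}\theta_{jl}z_{jl}\Big).
\]
Here the real number $C$ and the probability vector $(\theta_{jl})$ depend only on $x$, the $y_{S'}$ and the type. The last sum has modulus at most $1/3$. Hence the last logarithm is within $3^{-q}$ of a polynomial in $(z_{jl})$ of degree less than $q$, and
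\begin{equation}\label{eq:test}
\Big|\int\log(xMy_{c(M)})\,d(\rho_S-\rho'_S)(M)\Big|\le2\cdot3^{-q}\le2^{-q}.
\end{equation}

Now $\norm{M_1\cdots M_J}=\one M_1\cdots M_J\one$. Change the law of the factors from $\rho$ to $\rho'$, one at a time. When changing the $k$-th, condition on the earlier factors and put $x=\one M_1\cdots M_{k-1}$. For each $S'$, sample independently the later factors started from $S'$, and condition on $y_{S'}=M_{k+1}\cdots M_J\one$. By \eqref{eq:test} each change costs at most $2^{-q}$, which proves (3).
\end{proof}

\subsection{Evaluation of the compression method}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=2^\nu$ be the least power of $2$ with $N\ge2^{n+2}K$, and let $q=3\nu+2$. Let $\ell$ be the least power of $2$ with $\ell\ge\ell_0\lceil q/\gamma\rceil$. The numbers $\nu$, $q$ and $\ell$ are polynomially bounded. Call a matrix \emph{rectangular} if its support is a product set. Note that $\operatorname{diag}(\one_S)A_w$ is rectangular when $w$ is synchronizing for $S$.

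For $k=1,\dots,\nu$ we obtain $\rho^{(k)}$ from $\rho^{(k-1)}$ in five steps.
\begin{enumerate}
\item[(a)] Form $\rho^{(k-1)}*\rho^{(k-1)}$.
\item[(b)] If $2^k=\ell$, then for each $S$ replace every non-rectangular atom $M$ by the $0$--$1$ matrix with support $S\times c(M)$.
\item[(c)] Round every non-zero entry down to $q+1$ significant binary digits.
\item[(d)] Apply Lemma \ref{lem:compress}.
\item[(e)] For each $S$, round all weights but one down to multiples of $2^{-B}$, and give the remainder to the last atom. Here $B$ is least such that $2^{B-q}$ is at least the number of atoms.
\end{enumerate}
The output is $\Phi_1(\rho^{(\nu)})/N$, evaluated within $2^{-n-1}$. Throughout round $k$, all atoms have norm at most $\Gamma^{2^k}$ and non-zero entries at least $1$.

\smallskip\noindent\emph{Running time.}
We claim that step (d) can always use $R=4\Gamma^{2\ell}$. This is clear while $2^k\le\ell$. After step (b), all atoms are rectangular. For a rectangular $M$, let $\alpha(M)$ be the largest ratio of two non-zero entries in one column, and $\beta(M)$ the largest such ratio in one row. Any two non-zero entries then have ratio at most $\alpha(M)\beta(M)$. A non-zero product of rectangular matrices is rectangular, and
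\[
\alpha(MM')\le\alpha(M),\qquad\beta(MM')\le\beta(M').
\]
Step (c) multiplies $\alpha$ and $\beta$ by at most $1+2^{-q}$. So both stay below $(1+2^{-q})^\nu\Gamma^\ell\le2\Gamma^\ell$, which proves the claim.

Thus $\log R$ is polynomially bounded, and so is the number of atoms at every step. We store each entry as a mantissa and a binary exponent. The exponents are at most $N\log_2\Gamma$, so they have polynomially many digits. Within one atom they differ by $O(\log R)$, so step (a) can be done exactly. Step (d) asks for basic feasible solutions of rational linear systems of polynomial size, and these can be found in polynomial time \cite{Sc}. Steps (c) and (e) keep the lengths of the numbers from growing from round to round. Finally, $\pi$ is found by linear algebra, and each $\log\norm M$ equals $\kappa(M)\log2$ plus the logarithm of a rational number of polynomial length.

\smallskip\noindent\emph{Error.}
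In round $k$ put $J=N/2^k$. Step (a) turns $\Phi_{2J}(\rho^{(k-1)})$ into $\Phi_J$ of the new law without error. Steps (c) and (d) each change $\Phi_J$ by at most $J2^{-q}$. The logarithm of the norm of a product of $J$ atoms lies in $[0,N\log\Gamma]$. So, by coupling, a change of at most $\eta$ in total variation in every $\rho_S$ changes $\Phi_J$ by at most $N^2\eta\log\Gamma$. In step (e) we have $\eta\le2^{-q}$.

It remains to bound $\eta$ in step (b). For $2^k<\ell$, let $t_k$ be the largest total variation distance, over $S$, between the distributions of the zero pattern under $\rho^{(k)}_S$ and under $((\rho^{(0)})^{*2^k})_S$. Step (a) at most doubles this distance, and steps (c) and (d) preserve it. Hence $t_0=0$ and $t_k\le2t_{k-1}+2^{-q}$, so the distance is at most $N2^{-q}$ when step (b) is reached. By \eqref{eq:sync}, an exact product of length $\ell$ is non-rectangular with probability at most $2^{-q}$. Thus $\eta\le(N+1)2^{-q}$ in step (b).

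Adding these errors,
\[
|\Phi_1(\rho^{(\nu)})-a_N|\le2^{-q}\big(2\nu N+\nu N^2\log\Gamma+(N+1)N^2\log\Gamma\big)\le2^{-q}\cdot4N^3K=K .
\]
By Lemma \ref{lem:bounds}, $|\Phi_1(\rho^{(\nu)})/N-\lambda|\le2K/N\le2^{-n-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (1) we have $d=2$ and $p_{\min}=1/b$, and the entries of \eqref{eq:KP} are at most $b$. So Theorems \ref{thm:KP} and \ref{thm:main} apply.

For (2), let $Q$ be the transition matrix. Let $\sigma:I\to I$ be a random map whose values $\sigma(i)$ are independent with laws $Q(i,\cdot)$. Let $B_\sigma$ be the block matrix whose block $(i,\sigma(i))$ is $A_i$ for each $i$, the other blocks being zero. In a product of independent copies of $B_\sigma$, block row $i$ carries a single block, which is the product of the $A_{X_k}$ along the chain started at $i$. So the family $(B_\sigma)$ has the required exponent, and Theorem \ref{thm:main} applies to it.

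For the entropy rate, take $A_i(j,l)=Q(j,l)$ if $\chi(l)=\chi(i)$, and $0$ otherwise. The probability of the observed word $\chi(X_1)\cdots\chi(X_n)$ is $\mu A_{X_1}\cdots A_{X_n}\one$, where $\mu>0$ is the stationary vector of $Q$. Hence the entropy rate is minus the exponent.
\end{proof}

\section{Interpolation method}

Chebyshev interpolation of transfer operators was applied to positive matrices by Bandtlow and Slipantschuk \cite{BS}, using a complex domain mapped strictly into itself. No such domain need exist here. We use instead that $\log(\alpha+\beta s)$ is equally well approximated on all dyadic intervals, uniformly in $\alpha,\beta\ge0$.

We need Birkhoff's theorem \cite{Bi} on the Hilbert distance $|\log(v_1v_2'/v_2v_1')|$ between positive vectors. Invertible non-negative matrices do not increase this distance. A positive matrix contracts it by a factor less than $1$, and maps all non-zero non-negative vectors into a set of finite diameter. Also, outside an event of exponentially small probability, a fixed word has linearly many disjoint occurrences in $\omega_1\cdots\omega_n$. These facts give the following.

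\begin{lemma}\label{lem:birkhoff}
Suppose that the $A_i$ are invertible and some product is positive. There is $\theta<1$ such that, outside an event of probability $O(\theta^n)$, the image of the non-negative cone under $A_{\omega_1\cdots\omega_n}$ has Hilbert diameter $O(\theta^n)$. This holds for the actions on rows and on columns.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:two}\textup{(1)}]
Scaling all matrices shifts $\lambda$ and $\lambda_{M,q}$ by the same amount. So we may assume that the non-zero entries are at least $1$. Choose an integer $\kappa$ with $\norm{A_i}<2^\kappa$ for all $i$.

\smallskip\noindent\emph{Convergence in $M$.}
Let $e_n=\E\log\norm{A_{\omega_1\cdots\omega_n}}$. Then $P^ng(1)=e_{n+1}-e_n$. With $W=A_{\omega_2\cdots\omega_{n+1}}$, $x=\one A_{\omega_1}$ and $y=A_{\omega_{n+2}}\one$, we have
\[
e_{n+2}-2e_{n+1}+e_n=\E\log\frac{(xWy)(\one W\one)}{(xW\one)(\one Wy)} .
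\]
All four factors lie in $[1,2^{\kappa(n+2)}]$, so the integrand is $O(n)$. If some product has rank one, then $W$ has rank one outside an event of exponentially small probability, and then the integrand vanishes. Otherwise Lemma \ref{lem:birkhoff} applies, and the modulus of the integrand is at most the Hilbert distance between $xW$ and $\one W$ when $W$ is positive. In both cases the second differences of $(e_n)$ decay exponentially. Since $e_n/n\to\lambda$, we obtain $|P^Mg(1)-\lambda|\le C\theta^M$.

\smallskip\noindent\emph{Interpolation error.}
For $0<s<\infty$,
\[
P^ng(s)=\E\big[\log\norm{(1,s)A_{\omega_1\cdots\omega_{n+1}}}-\log\norm{(1,s)A_{\omega_1\cdots\omega_n}}\big].
\]
Each logarithm has the form $\log(\alpha+\beta s)$ with $\alpha,\beta\ge0$ not both zero. On $[2^k,2^{k+1}]$ its $q$-th derivative has modulus at most $(q-1)!\,2^{-kq}$. The monic polynomial vanishing at the Chebyshev nodes has modulus at most $2(2^k/4)^q$ there. Lagrange's remainder formula gives
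\[
\sup_X|(\Pi_q-\mathrm{Id})P^ng|\le4^{1-q}\qquad\text{for all }n .
\]
In the supremum norm, $P$ has norm $1$ and $\Pi_q$ has norm at most $1+\frac2\pi\log q$ \cite{Ri}. Now \eqref{eq:error} follows from the identity
\[
(\Pi_qP)^M\Pi_qg-P^Mg=\sum_{j=0}^M(\Pi_qP)^j(\Pi_q-\mathrm{Id})P^{M-j}g .
\]

\smallskip\noindent\emph{Cost.}
For accuracy $e^{-L}$ it suffices to take $M=O(L)$ and $q=O(L\log\log L)$. For $r\ge1$ let $X_r$ be the union of $[2^{-\kappa r},2^{\kappa r})$ and $X\cap\{0,\infty\}$. The bounds on the entries give $f_i(X_r)\subset X_{r+1}$. So it suffices to compute $(\Pi_qP)^j\Pi_qg$ on $X_{M+1-j}$ for $j=0,\dots,M$, and each of these sets contains $O(M)$ dyadic intervals.

We sort the $O(Mq)$ images of the nodes into dyadic intervals once. Each step then consists of $O(M)$ interpolations at $q$ points and $O(M)$ evaluations of a polynomial of degree less than $q$ at up to $q$ points. Each of these takes $O(q\log^2q)$ operations \cite[Chapter 10]{GG}. The total is $O(M^2q\log^2q)=O(L^3\log^3L)$. If all $A_i$ are positive, then $f_i(X)\subset X_1$. Only $O(1)$ intervals are then needed, which saves a factor of $M$.
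\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}\textup{(2)}]
All $A_i$ are now invertible, and no product is positive. Suppose some $A_i$ has three positive entries. Its zero is off the diagonal, since otherwise $A_i^2$ is positive. If some $A_k$ were positive in the position of that zero, $A_iA_kA_i$ would be positive. So the family is triangular, and Lemma \ref{lem:block} applies.

In the remaining non-triangular case, each $A_i$ is diagonal or antidiagonal, and at least one is antidiagonal. Each row of $A_{\omega_1\cdots\omega_n}$ has a single non-zero entry. Its position is an irreducible Markov chain on two states with uniform stationary law. By the ergodic theorem this entry has growth rate $\frac12\sum_ip_i\log|\det A_i|$.
\end{proof}

\begin{remark}\label{rem:NAC}
In the notation of \cite{A1}, NAC includes the inequality $u_3(i)<1-m(i)$. The power series of $\phi\circ f_i\circ\phi^{-1}$ given there is then bounded by $m(i)/(1-u_3(i))<1$ on the closed unit disc. So every $A_i$ maps the cone over $\phi^{-1}([-1,1])$ into its interior, and the family is conjugate to a positive one.
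\end{remark}

\section{Kernel-expandability and the density $2/3$}

In this section the matrices are those of \eqref{eq:KP}, $p_u=1/b$, and $\Delta$ carries the coordinate $x$. Put $c(\sigma)=\#((D_1+\sigma)\cap D_2)$, so that $A_u(i,j)=c(u+i-jb)$.

\subsection{Kernel-expandability above the threshold}

\begin{proof}[Proof of Theorem \ref{thm:conj}\textup{(1)}]
A row sum $c(\sigma)+c(\sigma-b)$, where $0\le\sigma\le b$, counts the intersection of $D_1+\sigma$ and $D_2$ modulo $b$. So it is at least $b-2m\ge m+2$.

Suppose that $c(\sigma)=0$, and fix a sign. If $a\in D_1$ and $a+\sigma\pm1\in D_2$, then $a+\sigma\notin D_2$. So $a+\sigma$ is a digit omitted from $D_2$, or it equals $-1$ (for the sign $+$) or $b$ (for the sign $-$). Hence $c(\sigma\pm1)\le m+1$. We conclude that
\begin{equation}\label{eq:zero}
A_u(i,j)=0\quad\Longrightarrow\quad A_u(i,1-j)\ge A_u(1-i,j)+1 .
\end{equation}
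Let $\delta=1/(2b)$ and $Q=\left(\begin{smallmatrix}1&-\delta\\-\delta&1\end{smallmatrix}\right)$. The $(i,j)$ entry of $(1-\delta^2)QA_uQ^{-1}$ is
\[
A_u(i,j)+\delta\big(A_u(i,1-j)-A_u(1-i,j)\big)-\delta^2A_u(1-i,1-j).
\]
The entries of $A_u$ are at most $b$. So this number is at least $1-\delta b-\delta^2b>0$ if $A_u(i,j)\ge1$. By \eqref{eq:zero} it is at least $\delta-\delta^2b>0$ if $A_u(i,j)=0$.

Thus $A_u$ maps the cone spanned by the rows of $Q$ into its interior. That cone corresponds to $x\in[-\varrho,\varrho]$, where $\varrho=(2b+1)/(2b-1)$. It follows that $f_u$ and $g_u$ are holomorphic near the closed disc $|x|\le\varrho$, and that $f_u$ maps this disc into its interior.

By the Schwarz--Pick lemma, the image of the disc under any composition of $n$ of the $f_u$ has exponentially small diameter. Therefore $P^ng_u$ converges uniformly on the disc to a constant $a_0$, and so does the series
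\[
h_u=\sum_{n\ge0}\big(P^ng_u-P^ng_u(0)\big)
\]
to a bounded holomorphic function. We have $g_u=a_0+h_u-Ph_u$. By Cauchy's estimates, $h_u=\sum_{n\ge1}a_n(x/\varrho)^n$ with $(a_n)$ bounded. This is the required expansion with $\phi(x)=x/\varrho$.
\end{proof}

\subsection{Failure at the threshold}

Now let $m$, $b$, $D_1$ and $D_2$ be as in Theorem \ref{thm:conj}(2), and put $\beta=m/(m+1)$. For $z\in[0,\infty]$ let $F_u(z)$ be the slope of the column vector $A_u(1,z)^{\mathsf T}$.

\begin{lemma}\label{lem:matrices}
All $A_u$ are invertible, and $A_{3m-1}$ is positive. Moreover $F_{2m}(z)=z+\beta$ and $1<F_{3m}(1)<1+\beta$. For $u\ne2m$ and $1\le Z<\infty$ we have $\max_{[0,Z]}F_u<Z+\beta$.
\end{lemma}

\begin{proof}
Let $R(k)$ be the number of $(a,a')\in D_1^2$ with $a+a'=k$. Then $c(\sigma)=R(3m-\sigma)$. Separating the even and odd elements of $D_1$, we find
\[
R(k)=\begin{cases}\min\{k+1,\,m,\,4m+1-k\}_+&(k\text{ odd}),\\[2pt]
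\min\{\tfrac k2+1,\,3m+1-\tfrac k2\}_++\min\{\tfrac k2,\,m-\tfrac k2\}_+&(k\text{ even}),\end{cases}
\]
where the subscript denotes the positive part. With $k=3m-u$, the rows of $A_u$ are $V(k)$ and $V(k-1)$, where $V(k)=(R(k),R(k+b))$. For $-1\le k\le3m$,
\[
V(k)=\begin{cases}\big(\min\{k+1,m\},\ (3m+1-k)/2\big)&(k\text{ odd}),\\
(k+1,\ m-k)&(k\text{ even},\ k\le m),\\
\big(\max\{m,k/2\}+1,\ 0\big)&(k\text{ even},\ k\ge m).\end{cases}
\]
The cases $k=1$, $k=m$ and $k=0$ give the positivity of $A_{3m-1}$, the formula for $F_{2m}$, and $F_{3m}(1)=(3m+2)/(2m+2)\in(1,1+\beta)$.

For $k\ge m$, one row of $A_u$ is a positive multiple of $(1,0)$ and the other has positive second entry, so $A_u$ is invertible. For odd $k<m$ we have $2\det A_u=m-(m+3)(k-1)-(k-1)^2$, which is positive for $k=1$ and negative for $k\ge3$. For even $k=m-2j<m$,
\[
F_u(z)=\frac{m-2j+(m+1+j)z}{m+1-2j+2jz},
\]
and the determinant is positive.

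It remains to prove the last inequality. If $k$ is odd, then $V(k-1)\le\frac32V(k)$ entrywise, so $F_u\le\frac32<1+\beta$. If $k>m$ is even, then $F_u(z)\le\beta(1+z)$. If $k=m-2j<m$, then $F_u$ is increasing, and
\[
\big(Z+\beta-F_u(Z)\big)(m+1-2j+2jZ)=j\big(2(Z-1)(Z+\beta)+2-Z\big)\ge jZ>0 .\qedhere
\]
\end{proof}

Let $G_u$ be the map $F_u$ in the coordinate $w=(z-1)/(z+1)\in[-1,1]$. Put $w_u=G_u(0)$ and $W_n=G_{\omega_1}\circ\dots\circ G_{\omega_n}$. The coordinate $w$ represents the column $(1-w,1+w)^{\mathsf T}$, whose product with $(\frac{1+x}2,\frac{1-x}2)$ is $1-xw$. Hence
\begin{equation}\label{eq:dual}
P^ng_u(x)-P^ng_u(0)=\E\big[\log(1-xW_n(w_u))-\log(1-xW_n(0))\big].
\end{equation}

The first estimate in the next lemma is a case of Guivarc'h's regularity theorem \cite{Gu}. We include a direct proof.

\begin{lemma}\label{lem:holder}
There are a probability measure $\eta$ on $[-1,1]$ and constants $C,\alpha>0$ and $\theta<1$ such that, for all intervals $Y$, all $w,t\in[-1,1]$ and all $n$,
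\[
\eta(Y)\le C|Y|^\alpha,\qquad\big|\PP(W_n(w)\le t)-\eta([-1,t])\big|\le C\theta^n .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:birkhoff}, the nested intervals $W_n([-1,1])$ shrink almost surely to a point $W_\infty$. Its law $\eta$ is the average of its images under the $G_u$.

The image of $F_{3m-1}$ is a compact subset of $(0,\infty)$, and $F_{2m}$ is a translation. So there are two compositions of the $G_u$, of the same length $\ell$, with disjoint images. A short interval $Y$ misses one of these images. Its preimage under any composition of length $\ell$ is an interval of length at most $C_1|Y|$, for some $C_1>1$. Thus $\psi(r)=\sup_{|Y|\le r}\eta(Y)$ satisfies $\psi(r)\le(1-b^{-\ell})\psi(C_1r)$ for small $r$, which gives the first estimate.

By Lemma \ref{lem:birkhoff}, $|W_n(w)-W_\infty|$ is exponentially small outside an event of exponentially small probability. Together with the first estimate, this gives the second.
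\end{proof}

By Lemma \ref{lem:holder}, the series of step functions
\[
\Psi_u(t)=\sum_{n\ge0}\big[\PP(W_n(w_u)\le t)-\PP(W_n(0)\le t)\big]
\]
converges uniformly, and $\mathcal G(w,t)=\sum_{n\ge0}\PP(W_n(w)=t)$ is finite. So $\Psi_u$ has one-sided limits, and its jump at $t$ is $\mathcal G(w_u,t)-\mathcal G(0,t)$.

\begin{lemma}\label{lem:jumps}
The function $\Psi_{3m}$ has non-zero jumps at points $t<1$ arbitrarily close to $1$.
\end{lemma}

\begin{proof}
We work in the coordinate $z$, in which the two starting points are $z_0=F_{3m}(1)$ and $1$. The function $\mathcal G$ is the Green function of the Markov chain with steps $z\mapsto F_u(z)$. Let $J(z)=\mathcal G(z_0,z)-\mathcal G(1,z)$. We must show that $E=\{z:J(z)\ne0\}\subset(0,\infty)$ is unbounded.

If $J(1)=J(z_0)=0$, then by the strong Markov property each of $1$ and $z_0$ is reached almost surely from the other. This contradicts the finiteness of $\mathcal G$. So $Z=\sup E\ge1$.

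Suppose that $Z<\infty$. Decomposing according to the last step gives
\[
J(z')=\frac1b\sum_{u\in I}\ \sum_{z:\,F_u(z)=z'}J(z)\qquad(z'\ne1,z_0).
\]
By Lemma \ref{lem:matrices} we can choose $z\in E$ so close to $Z$ that $z+\beta$ exceeds $Z$, $z_0$ and $\max_{[0,Z]}F_u$ for every $u\ne2m$. Then $J(z+\beta)=J(z)/b\ne0$, contrary to the definition of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}\textup{(2)}]
The pair is non-degenerate by Lemma \ref{lem:matrices}. Suppose it is Kernel-expandable with some continuous $\phi$. Then for each $u$ the function $g_u-h_u+Ph_u$ is constant, where $h_u=H_u\circ\phi$ and $H_u$ is holomorphic on the unit disc. After adding a constant to $H_u$ we may assume that $h_u(0)=0$.

Since $h_u$ is continuous, Lemma \ref{lem:birkhoff} gives $P^nh_u(x)-P^nh_u(0)\to0$. Hence $h_u$ is the sum over $n\ge0$ of \eqref{eq:dual}. Integrating by parts,
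\begin{equation}\label{eq:cauchy}
h_u(x)=\int_{-1}^1\Psi_u(t)\,\frac{x}{1-xt}\,dt\qquad(-1<x<1).
\end{equation}
This formula extends $h_u$ holomorphically to $\Omega=\mathbb C\setminus((-\infty,-1]\cup[1,\infty))$.

Put $h=\frac1b\sum_uh_u$ and $H=\frac1b\sum_uH_u$. After averaging over $u$, the sum of \eqref{eq:dual} telescopes, and
\[
h(x)=\int\log(1-xt)\,d\eta(t)\qquad(x\in\Omega).
\]
As $\eta\ne\delta_0$, the function $h$ is non-constant, and so is $H$. By the bound $\eta(Y)\le C|Y|^\alpha$, these integrands are uniformly integrable for $x\in\Omega$ near $1$. So $h(x)$ has a limit as $x\to1$ in $\Omega$. Approaching along the real axis shows that the limit is $H(\phi(1))$.

Choose an open neighbourhood $U$ of $\phi(1)$, relatively compact in the unit disc, that $H$ maps properly onto a disc $U'$. For $\xi\in U'$ let
\[
\mathcal P(\xi,y)=\prod_{\zeta\in U,\ H(\zeta)=\xi}\big(y-H_{3m}(\zeta)\big),
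\]
where the $\zeta$ are counted with multiplicity. This is a monic polynomial in $y$ whose coefficients are bounded holomorphic functions of $\xi$.

For small $\vep>0$, the function $h$ maps the connected set $\Omega_\vep=\Omega\cap\{|x-1|<\vep\}$ into $U'$, and $\phi$ maps $(1-\vep,1)$ into $U$. So $\mathcal P(h(x),h_{3m}(x))$ vanishes on $(1-\vep,1)$, and therefore on all of $\Omega_\vep$. It follows that $h_{3m}$ is bounded on $\Omega_\vep$.

By Lemma \ref{lem:jumps}, $\Psi_{3m}$ has a jump $J\ne0$ at some $t_0\in(1/(1+\vep),1)$. For small $y>0$ the point $x=1/(t_0+iy)$ lies in $\Omega_\vep$, and \eqref{eq:cauchy} gives
\[
\operatorname{Re}h_{3m}(x)=\int_{-1}^1\Psi_{3m}(t)\,\frac{t_0-t}{(t_0-t)^2+y^2}\,dt=(-J+o(1))\log\frac1y\qquad(y\to0).
\]
This contradicts the boundedness of $h_{3m}$.
\end{proof}

Finally, let $r>2/3$. If $\#D_1,\#D_2>rb$, each set omits at most $m$ digits for some integer $m<(1-r)b$, and $b\ge3m+2$ once $b$ is large. So (1) gives Conjecture \ref{conj} for this $r$. The pairs in (2) have density $(2m+1)/(3m+1)>2/3$ and arbitrarily large base, so the conjecture fails for every $r\le2/3$. This completes the proof of Theorem \ref{thm:conj}.

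\end{document}
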